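\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\HF}{HF^\bullet}
\newcommand{\Vs}{V^{\mathrm{sing}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tropa}{TropA}
\DeclareMathOperator{\tropb}{TropB}

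\title{\normalsize\textbf{Faithfulness of unobstructed tropical Lagrangians by a count on a cover}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L\subset(\CC^*)^n$ be an unobstructed Lagrangian lift of a tropical subvariety $V\subset\RR^n$. A theorem of Hicks states that the torus fibers having non-zero Floer cohomology with $L$, for some local system, are exactly those over $V$. We give a short proof. Over a facet of $V$ the fiber meets $L$ in a torus. With coefficients in the group ring of that torus, the Floer complex is a deformation of a complex with one-dimensional cohomology. It therefore cannot be acyclic, and the Nullstellensatz supplies the local system. The other points of $V$ are reached by truncating a contracting homotopy. The proof computes no holomorphic strips, solves no equations, and uses no mirror sheaf. It also covers weighted subvarieties and ungraded lifts.
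\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the picture of mirror symmetry proposed in \cite{SYZ}, a symplectic manifold $X_A$ and an analytic space $X_B$ fiber over one affine base $Q$, where both can be compared with tropical geometry. We take $Q=\RR^n$ and
\[
X_A=T^*Q/T^*_\ZZ Q=\RR^n\times(\RR/\ZZ)^n\cong(\CC^*)^n,\qquad \omega=\sum_i dp_i\wedge d\theta_i .
\]
The projection $\pi_A\colon X_A\to Q$ has Lagrangian torus fibers $F_q$. Let
\[
\Lambda=\Big\{\sum_i c_iT^{\lambda_i} : c_i\in\CC,\ \lambda_i\in\RR,\ \lambda_i\to\infty\Big\}
\]
be the Novikov field, with $\val$ the lowest exponent, and let $U_\Lambda$ be the group of elements of valuation zero. The mirror is $X_B=(\Lambda^*)^n$, and $\tropb\colon X_B\to Q$ applies $\val$ to each coordinate. For $z\in U_\Lambda^n$, the point $T^qz=(T^{q_1}z_1,\dots,T^{q_n}z_n)$ corresponds to $F_q$ with the rank one local system $\nabla_z$ of holonomies $z_1,\dots,z_n$.

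\subsubsection*{From tropical subvarieties to the $B$-side}
A tropical subvariety $V\subset Q$ is \emph{$B$-realizable} if $V=\tropb(Y)$ for a closed analytic subset $Y\subset X_B$. This holds for hypersurfaces and for smooth curves of genus zero \cite{NS}, but can already fail in genus one; see \cite{Spe}.

\subsubsection*{From tropical subvarieties to the $A$-side}
Lagrangians $L\subset X_A$ whose projections approximate $V$ were constructed, for various classes of $V$, in \cite{Mat,Mik,Hic20,MR}. The projection of a Lagrangian is not a Hamiltonian invariant. When $L$ has a bounding cochain $b$, Hicks \cite{Hic} replaces it by the \emph{$A$-tropicalization}
\[
\tropa(L,b)=\{q\in Q : \HF((L,b),(F_q,\nabla_z))\neq0\text{ for some }z\in U_\Lambda^n\},
\]
and calls the lift \emph{faithful} if this set is $V$.

\subsection{Results}

We give a new proof of the main theorem of \cite{Hic}.

\begin{maintheorem}[Restatement of Theorem \ref{thm:faithful}]\label{main:A}
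If $(L,b)$ is a Lagrangian brane lift of a tropical subvariety $V\subset Q$, then $\tropa(L,b)=V$.
\end{maintheorem}

The difficulty is to find a local system with non-zero Floer cohomology over each point of $V$. The earlier arguments do this by solving for it. Hicks \cite[\S5.2]{Hic} works over the interior of a facet. He separates small strips from large ones by a reverse isoperimetric inequality, computes the leading part of a module structure, and builds a bounding cochain on $F_q$ by induction on the energy. He then adapts the induction to local systems. Sheridan and Smith \cite[\S5.6]{SS} had earlier solved for the holonomy order by order, in a Morse--Bott model, for Lagrangian cobordisms. Faces of lower dimension are treated in \cite[\S6.2]{Hic} by means of a coherent mirror sheaf, whose existence is assumed, and a theorem of Gubler \cite{Gub}. The machinery from which such a sheaf is expected to come \cite{Abo17,AGV} is set up for closed manifolds and for Lagrangians that need no bounding cochain.

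We instead treat the holonomy as a variable, so that the Floer differential becomes a matrix $d$ of power series. If no local system over $q$ gives non-zero cohomology, the Nullstellensatz yields a matrix $h$ with $dh+hd=\id$. This one equation settles both cases.
\begin{itemize}
\item \emph{Over the interior of a facet}, $h$ cannot exist. Leaving the holonomy along $L\cap F_q$ variable amounts to passing to the universal cover of this torus. There the Euler characteristic is no longer zero: up to sign, it is the weight of the facet.
\item \emph{Over any other point of $V$}, a finite truncation of $h$ would show that the complex is acyclic at nearby points. Some of those lie in the interior of a facet.
\end{itemize}
The input from Floer theory consists of three general properties, stated as (F1)--(F3) in Section \ref{sec:floer}: the form of the complex, its invariance, and its naturality under diffeomorphisms. The only energy estimate is Gromov compactness. We also recover the computation of the Floer groups over a facet (Corollary \ref{cor:groups}).

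Several ingredients are borrowed. Clean intersections are used for this purpose in \cite{SS} and suggested in a remark in \cite[\S5.2]{Hic}. Power series coefficients and the comparison of nearby fibers are due to Fukaya \cite{Fuk} and Abouzaid \cite{Abo14,Abo17,Abo21}. Lemma \ref{lem:perturb} is a case of the homological perturbation lemma. The truncation argument is modeled on the openness of the invariants of Bieri and Renz \cite{BR}. To our knowledge, the use of a count on the cover to prove faithfulness is new.

The same matrix gives local equations for the support of $(L,b)$. With one more standard property (F4) of Floer theory, the application to realizability then follows without constructing a sheaf.

\begin{maintheorem}[Restatement of Theorem \ref{thm:realize}]\label{main:B}
Assume \textup{(F4)}. A tropical subvariety that has a Lagrangian brane lift is $B$-realizable.
\end{maintheorem}

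\subsection{Outline}

Section \ref{sec:example} illustrates the argument on the pair of pants. Section \ref{sec:lifts} recalls Lagrangian lifts and states what we use from Floer theory. Theorems \ref{main:A} and \ref{main:B} are proved in Sections \ref{sec:faithful} and \ref{sec:realize}. Appendix \ref{app} proves three short algebraic lemmas and is independent of the rest.

\section{A guided calculation for the pair of pants}\label{sec:example}

This section is not used in the proofs. Let $V\subset\RR^2$ be a tropical line with its vertex at the origin, and let $q$ lie on a leg at affine distance $\ell>0$ from the vertex. The fiber $F_q$ meets the Lagrangian pair of pants in a circle, so the Floer complex has two generators. By the calculation in \cite[\S2]{Hic}, the differential is, up to a unit and a choice of coordinates, multiplication by
\[
f=1-z_1+T^\ell z_2 .
\]
For a general lift we would know only the leading term $1-z_1$.

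Rather than solve $f=0$, fix $z_2$ and let $f$ act on convergent Laurent series in $z_1$. On $\CC[z_1^{\pm1}]$, multiplication by $1-z_1$ is injective with one-dimensional cokernel. This is the compactly supported cohomology of $\RR$, the universal cover of the circle. Terms of positive valuation do not change these dimensions. So $f$ is not invertible, and therefore it has a zero.

At the vertex the differential is $1-z_1+z_2$, and for a general lift we would know nothing about it. But if it had an inverse, a truncation of that inverse would be an approximate inverse at nearby points of the legs. We have just seen that this is impossible.

\section{Lagrangian lifts and their Floer complexes}\label{sec:lifts}

\subsection{Geometric Lagrangian lifts}

A \emph{tropical subvariety} $V\subset Q$ is a finite polyhedral complex of pure dimension whose facets have rational directions and positive integer weights. It satisfies a balancing condition, which we will not need. Let $V^{(0)}$ be the union of the relative interiors of the facets, and let $\Vs=V\setminus V^{(0)}$. Then $V$ and $\Vs$ are closed, and $V^{(0)}$ is dense in $V$.

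Let $\underline V$ be a facet or a rational affine subspace. A \emph{standard lift} of $\underline V$ with weight $w\geq1$ is a disjoint union of $w$ translates of $N^*\underline V/N^*_\ZZ\underline V$ in the $\theta$ directions, oriented so that the translations preserve orientation.

Throughout, $L$ is a properly embedded, oriented, spin Lagrangian that is admissible. Admissibility is a condition at infinity that makes Floer theory well defined, and its precise form plays no role here. A \emph{brane} $(L,b)$ is such an $L$ with a bounding cochain $b$ of positive valuation. We regard the almost complex structure and the other data defining the $A_\infty$ algebra of $L$ as part of $b$. The Lagrangian may also carry a rank one $U_\Lambda$-local system, which we suppress.

\begin{definition}[{\cite[\S3]{Hic}}]
A \emph{geometric lift} of $V$ is a family $(L^\eps)_{\eps>0}$ of mutually Hamiltonian isotopic Lagrangians as above, such that outside $\pi_A^{-1}(B_\eps(\Vs))$ the Lagrangian $L^\eps$ is the union of standard lifts of the facets, with their weights. A \emph{Lagrangian brane lift} of $V$ is a brane $(L,b)$ with $L$ in such a family.
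\end{definition}

In \cite{Hic} the lifts are also required to be graded, and weights other than one are left to a remark.

\begin{lemma}\label{lem:cutoff}
Let $L$ be Hamiltonian isotopic to the members of a geometric lift of $V$, and let $q\notin\Vs$. There is a compactly supported Hamiltonian diffeomorphism $\psi$ with the following property. If $q\notin V$, then $\psi(L)$ misses $F_q$. If $q\in V^{(0)}$, then $\psi(L)$ agrees near $F_q$ with a standard lift of the facet containing $q$.
\end{lemma}

\begin{proof}
If $\eps$ is less than the distance from $q$ to $\Vs$, then $L^\eps$ has the form required of $\psi(L)$. Take a Hamiltonian isotopy from $L$ to $L^\eps$ and a compact neighborhood $K$ of $F_q$. The trajectories ending in $K$ sweep out a compact set. Cut off the Hamiltonian outside a neighborhood of that set. The resulting time-one map $\psi$ satisfies $\psi(L)\cap K=L^\eps\cap K$.
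\end{proof}

\subsection{What we use from Floer theory}\label{sec:floer}

Let $(L,b)$ be a brane. Let $F$ be a fiber, or the image of one under a compactly supported Hamiltonian diffeomorphism, with a rank one $U_\Lambda$-local system $\nabla$. Since $\pi_2(X_A,F)=0$, the torus $F$ needs no bounding cochain.

\begin{description}
\item[(F1) The complex.] Suppose that $L$ and $F$ intersect cleanly along $S$. Choose Floer data for the pair, including a Morse function on $S$. The Floer complex has one generator for each critical point. It is $\ZZ/2$-graded, and $\ZZ$-graded if $L$ is graded. The degree of a generator is its Morse index plus a constant on each component of $S$. The parity of this constant is determined by the oriented tangent spaces of $L$ and $F$. The differential has the form
\begin{equation}\label{eq:floer}
\sum_\beta T^{\omega(\beta)}\hol_\nabla(\partial\beta)\,d_\beta .
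\end{equation}
Here $\beta$ runs over homotopy classes of strips between generators, and $\partial\beta$ is the part of the oriented boundary lying on $F$.\footnote{The opposite orientation convention replaces $\nabla$ by its dual, which does not affect $\tropa$.} The matrix $d_\beta$ counts treed holomorphic strips of class $\beta$ with insertions of $b$. It is independent of $\nabla$, and its entries have non-negative valuation.

Among the classes with $d_\beta\neq0$, none has negative area and only finitely many have area below any given bound. Modulo terms of positive valuation, \eqref{eq:floer} is the Morse differential of $S$, twisted by $\nabla$, by the local system on $L$, and by a local system of signs.

\item[(F2) Invariance.] The cohomology $\HF((L,b),(F,\nabla))$ does not depend on the choices in (F1). It is unchanged if either argument is pushed forward, with all its data, by a compactly supported Hamiltonian diffeomorphism. In particular, pushing $(L,b)$ forward does not change $\tropa(L,b)$.

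\item[(F3) Naturality.] Let $\phi$ be a diffeomorphism of $X_A$, supported in a given compact set and sufficiently $C^1$-close to the identity. Suppose that $\phi$ is the identity near $L$ and that $\phi(F)$ is Lagrangian. Then $\phi$ pushes the Floer data for $L$ and for $(L,F)$ forward to Floer data for $L$ and for $(L,\phi(F))$. The counts of disks and strips are the same, class by class; only their areas can change.
\end{description}

Properties (F1) and (F2) are the construction of Floer cohomology for clean intersections and its invariance theorem. See \cite[Chapter 6]{CW} for the Morse model, which is the one adopted in \cite{Hic}, and \cite[\S\S3.7, 5.3]{FOOO} for the version with singular chains. These sources work in closed manifolds, and \cite{CW} has rationality hypotheses. The extension to admissible Lagrangians in $X_A$ is needed even to state Theorem \ref{main:A}, and we take it as the setting, as \cite{Hic} does. All our modifications of the data are compactly supported.

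Property (F3) reflects the facts that the Cauchy--Riemann equation does not involve $\omega$ and that tameness is an open condition. It is the observation behind Fukaya's trick; see \cite{Fuk}, \cite[\S2]{Abo17} and \cite[\S8]{Yua}. In Theorem \ref{main:A} we use it only over $\Vs$. For the particular perturbation scheme of \cite{CW}, Hicks lists its verification as one of the steps toward the mirror sheaf that he assumes \cite[\S6.1]{Hic}, and we do not revisit that scheme. A reader who prefers his assumption to (F3) can combine it with Corollary \ref{cor:groups} and finish as in \cite[\S6.2]{Hic}.

\section{Faithfulness: a count on a cover}\label{sec:faithful}

\subsection{The differential as a matrix of power series}\label{sec:matrix}

For $a\in\ZZ^n$ put $|a|=\sum_i|a_i|$. For $\delta\geq0$ let
\begin{equation}\label{eq:rings}
\OO_\delta=\Big\{\sum_{a\in\ZZ^n}c_az^a : c_a\in\Lambda,\ \val(c_a)-\delta|a|\to\infty\Big\},\qquad
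P_\delta=\{z\in(\Lambda^*)^n : |\val z_i|\leq\delta\text{ for all }i\}.
\end{equation}
The series in $\OO_\delta$ converge on $P_\delta$, and $P_0=U_\Lambda^n$. The elements of $\OO_0$ are the sums $\sum_i T^{\lambda_i}f_i$ with $f_i\in\CC[z_1^{\pm1},\dots,z_n^{\pm1}]$ and $\lambda_i\to\infty$, and their valuation is the lowest exponent of $T$. A non-zero element of $\OO_0$ does not vanish identically on $P_0$, because its leading Laurent polynomial does not vanish identically on $(\CC^*)^n$.

Suppose that $L$ meets $F_q$ cleanly, and fix data as in (F1). For each $i$, choose a closed arc $I_i\subset\RR/\ZZ$ containing the $\theta_i$-coordinate of no generator. Choose a smooth function $\rho_i$ supported in $I_i$ with integral one. Put
\[
\alpha_i=\rho_i(\theta_i)\,d\theta_i,\qquad a(\beta)=\Big(\int_{\partial\beta}\alpha_1,\dots,\int_{\partial\beta}\alpha_n\Big)\in\ZZ^n .
\]
Trivialize $\nabla_z$ over the cube $\{\theta:\theta_i\notin I_i\text{ for all }i\}$, which contains the generators. Then \eqref{eq:floer} becomes
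\begin{equation}\label{eq:matrix}
d(z)=\sum_\beta T^{\omega(\beta)}z^{a(\beta)}d_\beta .
\end{equation}
By (F1), $d$ is a matrix over $\OO_0$ whose entries have non-negative valuation. It satisfies $d^2=0$, since this holds at every point of $P_0$.

\subsection{Points in the interior of a facet}

\begin{prop}\label{prop:facet}
Let $(L,b)$ be a brane that agrees near $F_q$ with a standard lift of a rational affine subspace through $q$. Then $q\in\tropa(L,b)$.
\end{prop}

\begin{proof}
Let $m$ be the codimension of the subspace and $w$ the weight. The intersection $S=L\cap F_q$ is clean. After an integral change of coordinates, it consists of $w$ translates of the subtorus with coordinates $\theta_1,\dots,\theta_m$.

Fix $c\in U_\Lambda^{n-m}$ and substitute $(z_{m+1},\dots,z_n)=c$ in \eqref{eq:matrix}. This gives a finite free complex $C$ over the ring $R$ defined as $\OO_0$ in the variables $z_1,\dots,z_m$. Let $\overline C$ be its reduction modulo terms of positive valuation. By (F1), $\overline C$ is the Morse complex of $S$ with coefficients in a local system with fiber $\CC[z_1^{\pm1},\dots,z_m^{\pm1}]$. The monodromy around the $j$th circle of a component is $\kappa_jz_j^{\pm1}$, for some $\kappa_j\in\CC^*$. Hence the cohomology of that component is the cohomology of
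\[
\bigotimes_{j=1}^m\Big(\CC[z_j^{\pm1}]\xrightarrow{\ 1-\kappa_jz_j^{\pm1}\ }\CC[z_j^{\pm1}]\Big),
\]
which is one-dimensional and lies in Morse index $m$. The components all contribute in the same parity, because the sheets of $L$ are related by translations that preserve the orientations of $L$ and $F_q$.

So $H(\overline C)$ has dimension $w$ and lies in one parity. The entries of the differential of $C$ differ from their reductions by finitely many series of positive valuation, so Lemma \ref{lem:perturb} applies. It gives
\begin{equation}\label{eq:count}
\dim_\Lambda H(C)=w>0 .
\end{equation}
In particular the identity of $C$ is not null-homotopic. By Lemma \ref{lem:null}, $d(\zeta,c)$ has non-zero cohomology for some $\zeta\in U_\Lambda^m$.
\end{proof}

The next statement is not needed for Theorem \ref{main:A}. It recovers the finer conclusion of \cite[\S5.2]{Hic}, with a local system in place of a bounding cochain on the fiber.

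\begin{corollary}\label{cor:groups}
In the same situation, suppose that $w=1$ and that $L$ is graded. Normalize degrees to be Morse indices. For each $c\in U_\Lambda^{n-m}$ there is exactly one $\zeta\in U_\Lambda^m$ for which $\HF((L,b),(F_q,\nabla_{(\zeta,c)}))$ is non-zero. This group is isomorphic to $H^\bullet(T^m;\Lambda)$; in particular $HF^0=\Lambda$.
\end{corollary}

\begin{proof}
By \eqref{eq:count}, $H(C)\cong R/\mathfrak m_\zeta$, where $\mathfrak m_\zeta$ is the maximal ideal of a point $\zeta\in U_\Lambda^m$. The complex $C$ lies in degrees $0,\dots,m$ and its cohomology lies in degree $m$, so it is a free resolution of $R/\mathfrak m_\zeta$. Therefore $H^j(d(\zeta',c))=\Tor^R_{m-j}(R/\mathfrak m_\zeta,R/\mathfrak m_{\zeta'})$. This vanishes for $\zeta'\neq\zeta$. For $\zeta'=\zeta$ it has dimension $\binom mj$, since the local ring at $\zeta$ is regular of dimension $m$.
\end{proof}

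\subsection{The remaining points}

The following is Fukaya's trick, arranged so that the diffeomorphism does not move $L$.

\begin{lemma}\label{lem:trick}
Let $(L,b)$ be a brane transverse to $F_q$, and let $d$ be the matrix \eqref{eq:matrix}. There is a $\delta>0$ such that $d$ has entries in $\OO_\delta$ and the following holds. For each $v\in[-\delta,\delta]^n$ there is a brane $(L,b_v)$, on the same Lagrangian $L$, with
\[
\HF((L,b_v),(F_{q+v},\nabla_z))\cong H\big(d(T^vz)\big)\qquad\text{for all }z\in U_\Lambda^n .
\]
\end{lemma}

\begin{proof}
The forms $\alpha_i$ are supported in the compact set $Z=\{\theta:\theta_i\in I_i\text{ for some }i\}$. The closed set $L$ misses $\{q\}\times Z$, so it misses $B\times Z$ for some closed ball $B$ centered at $q$. Choose a smooth function $\chi(p)$ supported in $B$ and equal to one near $q$. Set
\[
\phi_v(p,\theta)=\Big(p+\chi(p)\big(v_1\rho_1(\theta_1),\dots,v_n\rho_n(\theta_n)\big),\ \theta\Big).
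\]
For small $v$ this is a diffeomorphism, supported in $B\times Z$ and $C^1$-close to the identity. It satisfies
\begin{equation}\label{eq:pullback}
\phi_v^*\omega=\omega+d\Big(\chi\sum_iv_i\alpha_i\Big).
\end{equation}
The torus $\phi_v(F_q)$ is the graph over $F_q$ of the closed form $\sum v_i\alpha_i$, which is cohomologous to $\sum v_i\,d\theta_i$. It is therefore carried to $F_{q+v}$ by a compactly supported Hamiltonian isotopy that preserves $\theta$, and hence preserves $\nabla_z$.

Choose $\delta$ so that (F3) applies for all $v\in[-\delta,\delta]^n$, and push the data forward by $\phi_v$. The one-form in \eqref{eq:pullback} vanishes on $L$, so by Stokes' theorem disks on $L$ keep their areas. The $A_\infty$ algebra of $L$ is thus unchanged, and $b$ is a bounding cochain for the new data. Call it $b_v$.

Again by Stokes' theorem, the area of a strip of class $\beta$ changes to $\omega(\beta)+\langle v,a(\beta)\rangle$. The Floer differential of $(L,b_v)$ and $(\phi_v(F_q),\nabla_z)$ is therefore
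\[
\sum_\beta T^{\omega(\beta)+\langle v,a(\beta)\rangle}z^{a(\beta)}d_\beta=d(T^vz).
\]
Now (F2) gives the isomorphism. Finally, apply the finiteness statement in (F1) at the $2^n$ points $v=(\pm\delta,\dots,\pm\delta)$. It shows that $\omega(\beta)-\delta|a(\beta)|\to\infty$ along the classes with $d_\beta\neq0$, so $d$ has entries in $\OO_\delta$.
\end{proof}

\begin{theorem}\label{thm:faithful}
If $(L,b)$ is a Lagrangian brane lift of a tropical subvariety $V\subset Q$, then $\tropa(L,b)=V$.
\end{theorem}

\begin{proof}
Let $(L',b')$ be \emph{any} brane with $L'$ Hamiltonian isotopic to $L$. By Lemma \ref{lem:cutoff} and (F2), its Floer cohomology with $F_q$ vanishes for $q\notin V$. For $q\in V^{(0)}$, the same two statements reduce us to Proposition \ref{prop:facet}. Hence
\begin{equation}\label{eq:sandwich}
V^{(0)}\subset\tropa(L',b')\subset V .
\end{equation}

Suppose that some $q\in V$ is not in $\tropa(L,b)$. By (F2) we may move $L$ so that it is transverse to $F_q$. The matrix $d$ then has entries in $\OO_\delta$ for some $\delta>0$, by Lemma \ref{lem:trick}, and it is acyclic at every point of $P_0$. By Lemma \ref{lem:open}, it is acyclic at every point of $P_{\delta'}$ for some $0<\delta'\leq\delta$. Thus $q+v\notin\tropa(L,b_v)$ for all $v\in[-\delta',\delta']^n$. Since $V^{(0)}$ is dense in $V$, we can choose such a $v$ with $q+v\in V^{(0)}$. This contradicts \eqref{eq:sandwich} for the brane $(L,b_v)$.
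\end{proof}

\begin{remark}
The proof never compares $b_v$ with $b$, because \eqref{eq:sandwich} holds for every bounding cochain. It is also local in $Q$. It therefore applies unchanged when $Q$ is the quotient of $\RR^n$ by a lattice, where $\pi_2(X_A,F_q)$ still vanishes.
\end{remark}

\section{\texorpdfstring{$B$}{B}-realizability without a mirror sheaf}\label{sec:realize}

\subsection{The support is analytic}

To describe the support of a single brane near $q$, we do need to compare $b_v$ with $b$.

\begin{description}
\item[(F4)] The branes $(L,b_v)$ and $(L,b)$ of Lemma \ref{lem:trick} have isomorphic Floer cohomology with every fiber and local system.
\end{description}

This is the usual second half of Fukaya's trick. The two sets of data are joined by their pushforwards under $\phi_{tv}$, for $0\leq t\leq1$. Along this path the moduli spaces of disks, their evaluation maps and their areas are all constant. When changes of data are compared by pseudo-isotopies, as in \cite{Fuk}, the path gives the constant pseudo-isotopy, which carries $b$ to $b_v$. We state (F4) separately because Theorem \ref{main:A} does not use it.

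\begin{theorem}\label{thm:realize}
Assume \textup{(F4)}, and let $(L,b)$ be a Lagrangian brane lift of $V$. Then
\[
Y=\{T^qz : q\in Q,\ z\in U_\Lambda^n,\ \HF((L,b),(F_q,\nabla_z))\neq0\}
\]
is a closed analytic subset of $X_B$, and $\tropb(Y)=V$.
\end{theorem}

\begin{proof}
Fix $q$. By (F2) we may move $L$ to be transverse to $F_q$ without changing $Y$. By Lemma \ref{lem:trick} and (F4), a point $y\in P_\delta$ satisfies $T^qy\in Y$ exactly when $d(y)$ has non-zero cohomology. By Lemma \ref{lem:null}, $Y$ is therefore cut out by an ideal in the affinoid domain $T^qP_\delta$. As $q$ varies these domains form an admissible cover of $X_B$, since finitely many of the cubes $q+[-\delta,\delta]^n$ cover any bounded subset of $Q$. So $Y$ is a closed analytic subset. Finally, $\tropb(Y)=\tropa(L,b)=V$ by Theorem \ref{thm:faithful}.
\end{proof}

\appendix
\section{Auxiliary results for complexes of power series}\label{app}

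\subsection{Contracting homotopies}

We use the notation \eqref{eq:rings}, in any number of variables. The field $\Lambda$ is complete and algebraically closed \cite[Appendix A]{FOOO10}. Over such a field, the Nullstellensatz says that the maximal ideals of a Tate algebra are the kernels of evaluation at the points of the closed unit polydisk \cite[\S7.1]{BGR}. The ring $\OO_\delta$ is a quotient of the Tate algebra on the generators $T^\delta z_i$ and $T^\delta z_i^{-1}$. Its maximal ideals are therefore the kernels of evaluation at the points of $P_\delta$.

\begin{lemma}\label{lem:null}
Let $d$ be a square matrix over $\OO_\delta$ with $d^2=0$. Let $I$ be the ideal of those $f\in\OO_\delta$ for which $f\cdot\id=dh+hd$ for some matrix $h$ over $\OO_\delta$. Then the zero set of $I$ in $P_\delta$ is $\{z:H(d(z))\neq0\}$. In particular, if $d(z)$ is acyclic for every $z\in P_\delta$, then $\id=dh+hd$ for some $h$.
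\end{lemma}

\begin{proof}
If $f\in I$ and $f(z)\neq0$, then the identity of the complex $d(z)$ is null-homotopic, so $d(z)$ is acyclic.

Conversely, suppose that $d(z)$ is acyclic. Choose a constant matrix $h$ with $d(z)h+hd(z)=\id$, and put $e=dh+hd$. Then $e$ commutes with $d$. So does its adjugate, which is a polynomial in $e$. For $h'=h\adj(e)$ we get $dh'+h'd=e\adj(e)=\det(e)\id$. Hence $\det(e)$ lies in $I$, and it takes the value one at $z$.

The last statement follows from the Nullstellensatz.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\delta>0$, and let $d$ be a square matrix over $\OO_\delta$ with $d^2=0$. If $d(z)$ is acyclic for all $z\in P_0$, then there is a $\delta'\in(0,\delta]$ such that $d(z)$ is acyclic for all $z\in P_{\delta'}$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:null} gives a matrix $h$ over $\OO_0$ with $\id=dh+hd$. Discard the terms of $h$ of sufficiently large valuation. What remains is a matrix $h'$ of Laurent polynomials for which $e=\id-dh'-h'd$ has positive valuation.

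The entries of $e$ lie in $\OO_\delta$, so all but finitely many of their terms $c_az^a$ satisfy $\val(c_a)>\delta|a|$. The others have $\val(c_a)>0$. Hence for some $\delta'\in(0,\delta]$, every term satisfies $\val(c_a)>\delta'|a|$. For $z\in P_{\delta'}$ the matrix $e(z)$ then has positive valuation. So $\id-e(z)$ is both invertible and null-homotopic, and $d(z)$ is acyclic.
\end{proof}

\subsection{Cohomology in one parity survives deformation}

For a complex vector space $W$, let $\widehat W$ be the space of series $\sum_iT^{\lambda_i}w_i$ with $w_i\in W$ and $\lambda_i\to\infty$. It is complete for the valuation given by the lowest exponent. For example, if $W$ is a finite free module over the Laurent polynomials, then $\widehat W$ is the corresponding free module over $\OO_0$.

\begin{lemma}\label{lem:perturb}
Let $(W,\bar d)$ be a $\ZZ/2$-graded or $\ZZ$-graded complex whose cohomology $H$ lies in one parity. Let $d$ be a $\Lambda$-linear differential of degree one on $\widehat W$ such that $d-\bar d$ raises valuations by at least a fixed positive amount. Then $H(\widehat W,d)\cong\widehat H$ as graded vector spaces.
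\end{lemma}

\begin{proof}
Choose a graded splitting $W=H\oplus K\oplus\bar dK$, where $K$ is a complement to the cocycles. Consider the map
\[
\widehat H\oplus\widehat K\oplus\widehat K\to\widehat W,\qquad(x,y,y')\mapsto x+y+dy' .
\]
With $\bar d$ in place of $d$, it would be an isomorphism preserving valuations. The difference raises valuations by a fixed amount, so the map is invertible by a geometric series. Hence $\widehat K\oplus d\widehat K$ is an acyclic subcomplex with quotient $\widehat H$. The induced differential on $\widehat H$ is odd, and so it vanishes.
\end{proof}

\end{document}
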